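\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\QDTS}{\mathsf{QDTS}}
\newcommand{\env}[1]{\widehat{#1}^{\,\PG}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Tensor products of algebras of polynomial growth]{Tensor products of algebras of polynomial growth and envelopes of Hopf algebras}
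\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach algebra of polynomial growth, projective tensor product, metric entropy, nuclear algebra, finitely $C^\infty$-generated algebra, topological Hopf algebra}

\begin{document}

\begin{abstract}
Aristov showed that finitely $C^\infty$-generated algebras are stable under the projective tensor product. The essential point is that the product stays in the class $\PGL$ of projective limits of real Banach algebras of polynomial growth. We give a necessary and sufficient condition for this to happen with arbitrary $\PGL$ factors. It is expressed by packing numbers of sets of characters. As a consequence, $\PGL$ has a largest subclass stable under the projective tensor product. This subclass contains all nuclear $\PGL$ algebras, and the product of any of its members with any $\PGL$ algebra is in $\PGL$.

We also prove that the envelope of a Hopf algebra inherits the Hopf structure exactly when it lies in this subclass. For a real Hopf algebra without topology, with augmentation ideal $\fm$, this means that $\dim\fm/\fm^2<\infty$ and countably many elements separate the characters. In particular, a question of Aristov has a negative answer.
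\end{abstract}

\maketitle

\section*{Introduction}

A real Banach algebra is of \emph{polynomial growth} if, for each of its elements $a$, the function $s\mapsto\|e^{isa}\|$ is bounded on $\R$ by a polynomial. The class $\PG$ of such algebras and the class $\PGL$ of their projective limits were proposed by Aristov \cite{ArOld,ArNew} as a setting for non-commutative $C^\infty$-functions. To speak of products of the corresponding spaces, or of groups, one has to know when the complete projective tensor product $A\ptn B$ of two $\PGL$ algebras is in $\PGL$. We solve this problem with no restriction on the factors.

\subsection*{Tensor products}
The central theorem of \cite{Ar} says that a projective tensor product of finitely $C^\infty$-generated algebras (quotients of free $\PGL$ algebras of finite rank) is finitely $C^\infty$-generated \cite[Theorem~4.10]{Ar}. It follows formally once the product is known to be in $\PGL$. The latter fact is obtained there from the structure theorem for free algebras, by means of a class $\QDTS$ of nuclear algebras built from triangular matrices over $C^\infty$-differentiable algebras. Altogether, it is shown in \cite{Ar} that $A\ptn B\in\PGL$ when both factors are in $\QDTS$ (Propositions~2.21 and~2.22) and when one factor is finite dimensional (Proposition~2.16). We know of no other general results of this kind. Some condition is needed, since theorems of Varopoulos and Katznelson imply that $C(\mathbb T)\ptn C(\mathbb T)\notin\PG$; see \cite[Remark~2.4]{Ar}.

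\subsection*{Entropy}
For a Banach algebra $A$, let $N_A(n)$ be the largest number of characters that can be distinguished with accuracy $1/n$ by $n$ elements of the unit ball (Definition~\ref{defN}). For $A,B\in\PG$, our main result reads
$$
A\ptn B\in\PG\quad\Longleftrightarrow\quad \min\{N_A(n),N_B(n)\}\ \text{is polynomially bounded}.
$$
Theorem~\ref{main} gives the corresponding criterion for any finite tuple of $\PGL$ algebras.

Taking $B=A$ leads to the algebras of \emph{polynomial entropy}. We show that if $A\ptn A\in\PGL$, then $A\ptn B\in\PGL$ for every $\PGL$ algebra $B$, and that these algebras form the largest subclass of $\PGL$ stable under $\ptn$ (Theorem~\ref{PE}). Every nuclear $\PGL$ algebra has polynomial entropy (Theorem~\ref{nuclear}). Thus, for the product to be in $\PGL$, finite generation can be dropped for one factor and weakened to nuclearity for the others. There are many non-nuclear examples as well. The minimum in the criterion is essential: $A\ptn B$ may be of polynomial growth although neither $A\ptn A$ nor $B\ptn B$ is (Example~\ref{alternate}).

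\subsection*{Hopf algebras}
By \cite[Theorem~6.3]{Ar}, the envelope $\env H$ of a finitely generated real Hopf algebra $H$ is a Hopf $\ptn$-algebra. The introduction to that paper leaves open whether the enveloping functor always preserves the Hopf structure. We prove that the structure is preserved if and only if $\env H$ has polynomial entropy (Theorem~\ref{Hopf}). For Hopf algebras without topology we turn this into an algebraic criterion (Theorem~\ref{Hopfalg}). It fails already for $\R[x_1,x_2,\ldots]$.

\subsection*{Methods}
We use neither free algebras nor triangular representations, but several classical ideas are involved. The category argument in Lemma~\ref{Baire} comes from the theory of operating functions, and the rescaling in Lemma~\ref{calc}(B) is of Beurling--Pollard type; see \cite{Ka70}. The random choice of separating elements in Lemma~\ref{sample} follows Dudley \cite{Du78}. The averaging in Proposition~\ref{upper} is a form of Maurey's empirical method \cite{Pi81}. Lower bounds are obtained in the tensor algebras of Varopoulos \cite{Va67} by the usual comparison with the trace norm.

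\subsection*{Contents}
Uniform bounds for the functional calculus are collected in \S\,\ref{s:uni}, and packing numbers are introduced in \S\,\ref{s:ent}. The main theorem is proved in \S\,\ref{s:ten}. Its consequences and examples occupy \S\,\ref{s:PE}, and \S\,\ref{s:Hopf} deals with Hopf algebras.

\section{Uniform estimates}\label{s:uni}

\subsection*{Notation and known facts}
All algebras are real, unital and non-zero, and homomorphisms are unital. Norms of Banach algebras are submultiplicative, with $\|1\|=1$. The complexification of a Banach algebra $A$ is normed as $A\ptn\CC$, so bounded linear maps extend with the same norm. A \emph{character} is a continuous homomorphism to $\R$, and $\Omega(A)$ is the set of characters with the pointwise topology. The letter $C$ denotes constants that may change from line to line.

We use the following facts from \cite[\S\S\,2--3]{ArOld} and \cite[Proposition~3.5]{ArNew}.

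--- The class $\PG$ is stable under closed subalgebras, quotients and finite products.

--- If $A\in\PG$, then $\Rad A$ is nilpotent, $A/\Rad A$ is commutative and all spectra are real. Hence the spectrum of $a\in A$ is $\{\chi(a):\chi\in\Omega(A)\}$.

--- Each $a\in A\in\PG$ has a multiplicative functional calculus $C^\infty(\R)\to A$, which commutes with continuous homomorphisms. We have $f(a)=0$ if $f$ vanishes near the spectrum of $a$, and $f(a)=(2\pi)^{-1}\int\widehat f(s)e^{isa}\,ds$ if $f$ has compact support.

A continuous submultiplicative seminorm $\rho$ on an algebra $A$, with $\rho(1)=1$, will be called a \emph{$\PG$ seminorm} if the associated Banach algebra $A_\rho$ is in $\PG$. The maximum of two $\PG$ seminorms is again one. An Arens--Michael algebra is in $\PGL$ exactly when every continuous seminorm is dominated by a multiple of a $\PG$ seminorm. An element $a$ of an Arens--Michael algebra is of \emph{polynomial growth} if $s\mapsto e^{isa}$ is polynomially bounded with respect to every continuous seminorm.

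\subsection*{Growth on balls}
For a Banach algebra $A$ put
$$
E_A(r):=\sup\{\|e^{ia}\|:\ a\in A,\ \|a\|\le r\}.
$$
Part~(B) of the next result removes the splitting hypothesis from \cite[Theorem~2.14]{ArOld}.

\begin{pr}\label{unif}
Let $A$ be a Banach algebra.

\emph{(A)} If $A\in\PG$, then $E_A$ is polynomially bounded.

\emph{(B)} If $I$ is a closed nilpotent ideal and $A/I\in\PG$, then $A\in\PG$.
\end{pr}

We begin with a lemma.

\begin{lm}\label{Baire}
Let $D$ be a Fr\'echet--Arens--Michael algebra whose elements are all of polynomial growth, and let $\varphi$ be a continuous homomorphism from $D$ to a commutative Banach algebra. Then there are a continuous seminorm $\rho$ and constants $C,\alpha$ such that
\begin{equation}\label{eq:unif}
\|e^{i\varphi(x)}\|\le C(1+\rho(x))^\alpha\qquad(x\in D).
\end{equation}
\end{lm}
\begin{proof}
The closed sets $\{x:\|e^{is\varphi(x)}\|\le m(1+|s|)^m\text{ for all }s\in\R\}$, $m\in\N$, cover $D$. By Baire's theorem one of them contains a set $x_0+\{\rho\le1\}$. If $\rho(y)\le1$, then commutativity gives
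$$
\|e^{is\varphi(y)}\|\le\|e^{is\varphi(x_0+y)}\|\,\|e^{-is\varphi(x_0)}\|\le m^2(1+|s|)^{2m}.
$$
Take $s=1+\rho(x)$ and $y=x/s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unif}]
First let $I$ be a closed ideal with $I^2=0$. Fix $r\in\N$ and $a\in A$ with $\|a\|\le1$. Put $E:=E_{A/I}(r)$ and $u:=e^{ia}$. For $0\le k\le r$ choose $v_k$ congruent to $u^k$ modulo the complexification of $I$, with $\|v_k\|\le2E$ and $v_0=1$. Since $I^2=0$,
$$
u^r-v_r=\sum_{k=0}^{r-1}(v_ku-v_{k+1})u^{r-k-1}=\sum_{k=0}^{r-1}(v_ku-v_{k+1})v_{r-k-1}.
$$
Hence $E_A(r)\le2E+4(e+1)rE^2\le17rE_{A/I}(r)^2$.

If $I^d=0$ with $d\ge2$, then the closure of $I^{d-1}$ has zero square. So, by induction on $d$, polynomial boundedness of $E_{A/I}$ implies that of $E_A$ for every closed nilpotent ideal $I$. Part~(A) holds for commutative algebras by Lemma~\ref{Baire}, and follows in general on taking $I=\Rad A$. Applying (A) to $A/I$, we get (B).
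\end{proof}

In particular, \eqref{eq:unif} also holds for a continuous homomorphism $\varphi$ from any $\PGL$ algebra to a Banach algebra. Here $\rho$ can be any $\PG$ seminorm with respect to which $\varphi$ is bounded.

\subsection*{Functional calculus}
Let $C_b^\infty(\R)$ be the space of smooth functions that are bounded together with all their derivatives.

\begin{lm}\label{calc}
Let $A\in\PG$ be commutative and let $m\in\N$ be sufficiently large. The following estimates hold in every quotient of $A$, with constants independent of the quotient.

\emph{(A)} $\|f(a)\|\le C_f(1+\|a\|)^{m-1}$ for all $a$ and all $f\in C_b^\infty(\R)$.

\emph{(B)} $\|c_1\cdots c_m\|\le C\epsilon$ whenever $0<\epsilon\le1$ and each $c_l$ has norm at most $1$ and spectral radius at most $\epsilon$.
\end{lm}
\begin{proof}
Choose $\alpha\in\N$ with $E_A(r)\le C(1+r)^\alpha$. The same bound holds in all quotients. Let $m\ge\alpha+2$.

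(A) Put $R:=\|a\|$. Take a smooth function $\eta$ equal to $1$ on $[-R-1,R+1]$ and supported in $[-R-2,R+2]$, whose derivatives are bounded independently of $R$. Then $f(a)=(f\eta)(a)$ and
$$
|\widehat{f\eta}(s)|\le C_f(1+R)(1+|s|)^{-\alpha-2},\qquad \|e^{isa}\|\le C(1+R)^\alpha(1+|s|)^\alpha.
$$
It remains to integrate.

(B) Fix $g\in C_b^\infty(\R)$ with $g(t)=t^m$ on $[-2,2]$. If $c$ has norm at most $1$ and spectral radius at most $\epsilon$, then $c^m=\epsilon^mg(c/\epsilon)$. So $\|c^m\|\le C\epsilon$ by (A). Apply this to the terms of the polarization identity
$$
c_1\cdots c_m=\frac{m^m}{2^mm!}\sum_{\sigma\in\{\pm1\}^m}\sigma_1\cdots\sigma_m\Bigl(\frac1m\sum_l\sigma_lc_l\Bigr)^m.\qedhere
$$
\end{proof}

We also need the following standard consequence of regularity.

\begin{lm}\label{regular}
If $\theta\colon B\to B'$ is an injective continuous homomorphism between algebras in $\PG$, then every character of $B$ has the form $\chi'\theta$ with $\chi'\in\Omega(B')$.
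\end{lm}
\begin{proof}
The characters of this form make up a compact set $K$. Suppose that $\chi\notin K$. A suitable finite sum $b$ of squares of elements of $\Ker\chi$ satisfies $\psi(b)\ge1$ for all $\psi\in K$. Take a smooth $f$ supported in $[-1/2,1/2]$ with $f(0)=1$. Then $\theta(f(b))=f(\theta(b))=0$, whereas $\chi(f(b))=1$. This contradicts injectivity.
\end{proof}

\section{Packing numbers of sets of characters}\label{s:ent}

In this section we define the invariant used in the main theorem and prove two probabilistic lemmas.

Let $A$ be an Arens--Michael algebra. A set $T\subset A$ \emph{$\delta$-separates} characters $\chi$ and $\chi'$ if $|\chi(a)-\chi'(a)|\ge\delta$ for some $a\in T$. It $\delta$-separates a set of characters if it $\delta$-separates any two distinct members. For a non-empty equicontinuous set $K\subset\Omega(A)$ put $|a|_K:=\sup_{\chi\in K}|\chi(a)|$.

\begin{df}\label{defN}
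Let $q\ge|\cdot|_K$ be a continuous seminorm on $A$ and let $n\in\N$. We denote by $N(K,q;n)$ the largest cardinality of a subset of $K$ that is $1/n$-separated by some set of at most $n$ elements of the ball $\{q\le1\}$. For a Banach algebra we put $N_A(n):=N(\Omega(A),\|\cdot\|;n)$.
\end{df}

The inequality $q\ge|\cdot|_K$ is understood whenever this notation is used. The number $N(K,q;n)$ is non-decreasing in $K$ and $n$ and non-increasing in $q$. Moreover,
\begin{equation}\label{eq:triv}
N(K,q;n)\le(2n+1)^n<2^{2n^2},\qquad N(K,q;n)\le N(K,cq;cn)\quad(c\in\N).
\end{equation}

\subsection*{Separation by elementary tensors}
We write $q\otimes q'$ for the projective tensor product of seminorms.

\begin{lm}\label{sample}
Let $q,q'$ be continuous seminorms on Arens--Michael algebras $A,B$, and let $x_1,\ldots,x_n\in A\ptn B$ satisfy $(q\otimes q')(x_l)\le1$. Consider at most $2^{6n^2}$ pairs of characters $\{\chi\otimes\psi,\chi'\otimes\psi'\}$, with $|\chi|,|\chi'|\le q$ and $|\psi|,|\psi'|\le q'$, each of which is $1/n$-separated by $\{x_l\}$.

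Then there are sets $T\subset\{q\le1\}$ and $T'\subset\{q'\le1\}$, each with at most $96n^4$ elements, such that for each of these pairs either $\chi,\chi'$ are $1/(8n^2)$-separated by $T$, or $\psi,\psi'$ are $1/(8n^2)$-separated by $T'$.
\end{lm}
\begin{proof}
Approximate each $x_l$ within $1/(4n)$ by a finite convex combination of tensors $a\otimes b$ with $q(a),q'(b)\le1$. The new elements $1/(2n)$-separate every pair. Choose $(a,b)$ at random: first choose $l$ uniformly, and then a term of the $l$th combination according to its weight. For a fixed pair put
$$
X:=\max\{|\chi(a)-\chi'(a)|,\,|\psi(b)-\psi'(b)|\}.
$$
Since $|\chi(a)\psi(b)-\chi'(a)\psi'(b)|\le2X$, the expectation of $X$ is at least $1/(4n^2)$. As $X\le2$, the event $X\ge1/(8n^2)$ has probability at least $1/(16n^2)$. The probability that it never occurs in $96n^4$ independent trials is at most $e^{-6n^2}<2^{-6n^2}$. So some outcome of the trials works for all the pairs.
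\end{proof}

\begin{co}\label{Nprod}
If $A,B\in\PG$, then $N_{A\ptn B}(n)\le N_A(96n^4)\,N_B(96n^4)$.
\end{co}
\begin{proof}
Put $M:=96n^4$. Take a set of characters $\chi\otimes\psi$ realizing $N_{A\ptn B}(n)$. By \eqref{eq:triv}, Lemma~\ref{sample} applies to all its pairs. Choose maximal subsets of $\Omega(A)$ and $\Omega(B)$ that are $1/M$-separated by $T$ and $T'$, respectively. Assign to $\chi\otimes\psi$ a point of the first subset that differs from $\chi$ by less than $1/M$ on $T$, and a similar point of the second subset for $\psi$. This assignment is injective because $2/M\le1/(8n^2)$.
\end{proof}

\subsection*{Large exponentials}
For sets $K$ and $L$ put $V(K,L):=\ell^\infty(K)\ptn\ell^\infty(L)$. Elements of this commutative Banach algebra can be evaluated at points of $K\times L$.

\begin{lm}\label{matrix}
Let $\chi_1,\ldots,\chi_N\in K$ and $\psi_1,\ldots,\psi_N\in L$, where $N\le2^\ell$ and $\ell\in\N$. Suppose that $F_1,\ldots,F_m\in V(K,L)$ and $\delta>0$ satisfy
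\begin{equation}\label{eq:box}
\max_l\bigl|F_l(\chi_j,\psi_k)-F_l(\chi_j,\psi_{k'})-F_l(\chi_{j'},\psi_k)+F_l(\chi_{j'},\psi_{k'})\bigr|\ge\delta
\end{equation}
whenever $j\ne j'$ and $k\ne k'$. Then there are real numbers $t_l$ with $|t_l|\le2\ell/\delta$ such that $F:=\sum_lt_lF_l$ satisfies $\|e^{iF}\|\ge\sqrt{N/3}$.
\end{lm}
\begin{proof}
Let the $t_l$ be independent, each being a sum of $\ell$ independent variables uniformly distributed on $[-2/\delta,2/\delta]$. Then $|\mathbb E\,e^{it_ls}|\le2^{-\ell}\le1/N$ for $|s|\ge\delta$. Consider the matrix $U_{jk}:=e^{iF(\chi_j,\psi_k)}$ and its Schatten norms. In the sum
$$
\|U\|_4^4=\sum_{j,j',k,k'}U_{jk}\,\overline{U_{jk'}}\;\overline{U_{j'k}}\,U_{j'k'}
$$
at most $2N^3$ terms have $j=j'$ or $k=k'$. By \eqref{eq:box} and independence, the expectation of any other term has modulus at most $1/N$. So $\|U\|_4^4\le3N^3$ for some choice of the $t_l$. Since $\|U\|_2=N$, H\"older's inequality gives
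$$
\|U\|_1\ge\|U\|_2^3\big/\|U\|_4^2\ge N\sqrt{N/3}.
$$
On the other hand, the matrix $(f(\chi_j)g(\psi_k))$ has trace norm at most $N\|f\|_\infty\|g\|_\infty$. Hence $\|U\|_1\le N\|e^{iF}\|$.
\end{proof}

\section{Tensor products}\label{s:ten}

We can now state the main result.

\begin{thm}\label{main}
For $\PGL$ algebras $A_1,\ldots,A_k$ the following conditions are equivalent.

\emph{(1)} $A_1\ptn\cdots\ptn A_k$ is in $\PGL$.

\emph{(2)} For all $j\ne j'$ and all non-empty equicontinuous sets $K\subset\Omega(A_j)$ and $L\subset\Omega(A_{j'})$, there are continuous seminorms $q$ on $A_j$ and $q'$ on $A_{j'}$ and constants $C,d$ such that
$$
\min\{N(K,q;n),\,N(L,q';n)\}\le Cn^d\qquad(n\in\N).
$$

If all the $A_j$ are Fr\'echet algebras, these conditions are also equivalent to the following one.

\emph{(3)} Every element of $A_1\ptn\cdots\ptn A_k$ is of polynomial growth.
\end{thm}

For Banach algebras, \eqref{eq:triv} shows that (2) means that $\min\{N_{A_j},N_{A_{j'}}\}$ is polynomially bounded for $j\ne j'$. We first prove sufficiency in this case.

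\begin{pr}\label{upper}
Let $A_1,\ldots,A_k\in\PG$. If $\min\{N_{A_j},N_{A_{j'}}\}$ is polynomially bounded for all $j\ne j'$, then $A_1\ptn\cdots\ptn A_k\in\PG$.
\end{pr}

The proof rests on an estimate for finite sums of elementary tensors.

\begin{lm}\label{short}
Let $A,B\in\PG$ be commutative. There are $C$ and $d\in\N$ such that
$$
\|e^{iy}\|\le C\bigl(n\min\{N_A(n^d),N_B(n^d)\}\bigr)^d
$$
for every $n\in\N$ and every $y=\sum_{l=1}^na_l\otimes b_l\in A\ptn B$ with $\|a_l\|,\|b_l\|\le1$.
\end{lm}
\begin{proof}
By symmetry, and since $C$ and $d$ can be increased, it suffices to obtain the bound with $N_A$ in place of the minimum. Take $m$ from Lemma~\ref{calc} and put $M:=n^{m+1}$.

(1) We construct a partition of unity. Let $\{\chi_1,\ldots,\chi_N\}$ be a maximal subset of $\Omega(A)$ that is $1/M$-separated by $\{a_l\}$. Then $N\le N_A(M)$. Put
$$
c_{jl}:=a_l-\chi_j(a_l),\qquad h_j:=\frac{M^2}n\sum_{l=1}^nc_{jl}^2.
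$$
We have $\|h_j\|\le4M^2$. By maximality, every character $\chi$ satisfies $0\le\chi(h_j)\le1$ for some $j$. Fix a smooth $f\ge0$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $u_j:=f(h_j)$ and $u:=\sum_ju_j$. The spectrum of $u$ lies in $[1,\infty)$. So $u^{-1}=g(u)$, where $g\in C_b^\infty(\R)$ is a fixed function equal to $1/t$ for $t\ge1/2$. Lemma~\ref{calc}(A) gives
\begin{equation}\label{eq:part}
\|u_j\|\le CM^{2m},\qquad\|u^{-1}\|\le C(NM^{2m})^m.
\end{equation}

(2) Next we localize. Let $J_j:=\{a\in A:u_ja=0\}$. This is a closed ideal, and it is proper since $\chi_j(u_j)=1$. If a smooth function $f_1$ vanishes on $(-\infty,2]$, then $f_1(h_j)\in J_j$. Therefore every character $\chi$ vanishing on $J_j$ satisfies $\chi(h_j)\le2$, and so $|\chi(c_{jl})|\le\sqrt{2n}/M$. Thus the image of $c_{jl}/2$ in $A/J_j$ has norm at most $1$ and spectral radius at most $n/M=n^{-m}$.

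Let $z_j$ be the image of $\sum_lc_{jl}\otimes b_l$ in $(A/J_j)\ptn B$. Then $\|z_j\|\le2n$. The power $z_j^m$ is a sum of $n^m$ elementary tensors, each of norm at most $Cn^{-m}$ by Lemma~\ref{calc}(B). Hence $\|z_j^m\|\le C_1$, where $C_1\ge1$ is independent of $n$, $y$ and $j$. It follows that $\|z_j^\nu\|\le(2n)^{m-1}C_1^\nu$ for all $\nu\ge0$, and so $\|e^{iz_j}\|\le(2n)^{m-1}e^{C_1}$.

The image $y_j$ of $y$ in $(A/J_j)\ptn B$ equals $z_j+1\otimes\sum_l\chi_j(a_l)b_l$. Consequently,
\begin{equation}\label{eq:loc}
\|e^{iy_j}\|\le Cn^{m-1}E_B(n).
\end{equation}

(3) Multiplication by $u_j$ induces a linear map $A/J_j\to A$ of norm at most $\|u_j\|$. Its tensor product with the identity of $B$ takes $e^{iy_j}$ to $(u_j\otimes1)e^{iy}$. Hence
$$
\|e^{iy}\|\le\|u^{-1}\|\sum_{j=1}^N\|u_j\|\,\|e^{iy_j}\|.
$$
By \eqref{eq:part}, \eqref{eq:loc} and Proposition~\ref{unif}(A), this is bounded by a polynomial in $n$ and~$N$.
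\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
(1) Suppose first that there are two factors $A$ and $B$, both commutative. Let $r\ge3$ be an integer, $n:=r^2$, and let $x\in A\otimes B$ have projective norm less than $r$. Write $x=rw$, where $w=\sum_\nu\lambda_\nu w_\nu$ is a finite convex combination of tensors $w_\nu=a_\nu\otimes b_\nu$ with $\|a_\nu\|,\|b_\nu\|\le1$. Put
$$
v:=\sum_\nu\lambda_\nu e^{i(w_\nu-w)/r}.
$$
The linear terms of the exponentials cancel. So $\|v-1\|\le e^{2/r}-1-2/r\le4/n\le1/2$, whence $\|v^{-n}\|\le(1-4/n)^{-n}\le e^8$. Furthermore,
$$
e^{ix}v^n=\Bigl(\sum_\nu\lambda_\nu e^{iw_\nu/r}\Bigr)^n=\sum_{\nu_1,\ldots,\nu_n}\lambda_{\nu_1}\cdots\lambda_{\nu_n}\,e^{i(w_{\nu_1}+\cdots+w_{\nu_n})/r}.
$$
This is a convex combination of exponentials to which Lemma~\ref{short} applies. By density,
$$
E_{A\ptn B}(r)\le C\bigl(r^2\min\{N_A(r^{2d}),N_B(r^{2d})\}\bigr)^d.
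$$
Thus $A\ptn B\in\PG$.

(2) For two arbitrary factors put $A':=A/\Rad A$ and $B':=B/\Rad B$. Then $N_{A'}(n)\le N_A(2n)$ and $N_{B'}(n)\le N_B(2n)$, so $A'\ptn B'\in\PG$ by Step~(1). This algebra is the quotient of $A\ptn B$ by the closure of $\Rad A\otimes B+A\otimes\Rad B$, which is a nilpotent ideal. By Proposition~\ref{unif}(B), $A\ptn B\in\PG$.

(3) For $k>2$ we use induction. By Step~(2), $B:=A_1\ptn A_2\in\PG$. Let $Cn^d$ bound all the minima in the hypothesis. Fix $j\ge3$ and $n$, and put $M:=96n^4$. If $N_{A_j}(M)\le CM^d$, then $N_{A_j}(n)\le CM^d$. Otherwise both $N_{A_1}(M)$ and $N_{A_2}(M)$ are at most $CM^d$, and $N_B(n)\le C^2M^{2d}$ by Corollary~\ref{Nprod}. So the tuple $B,A_3,\ldots,A_k$ satisfies the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(2)$\Rightarrow$(1). Let $p_j$ be a $\PG$ seminorm on $A_j$ for each $j$. It suffices to find a $\PG$ seminorm on the tensor product that dominates $p_1\otimes\cdots\otimes p_k$.

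Apply (2) to the equicontinuous sets $K_j:=\Omega((A_j)_{p_j})$. By monotonicity and \eqref{eq:triv}, there are $\PG$ seminorms $q_j\ge p_j$ such that $\min\{N(K_j,q_j;n),N(K_{j'},q_{j'};n)\}$ is polynomially bounded for all $j\ne j'$. Let $B_j$ be the quotient of $(A_j)_{q_j}$ by the kernel of the natural homomorphism $(A_j)_{q_j}\to(A_j)_{p_j}$. Then $B_j\in\PG$, and $\Omega(B_j)=K_j$ by Lemma~\ref{regular}. The image of $\{q_j\le1\}$ is dense in the unit ball of $B_j$, so
$$
N_{B_j}(n)\le N(K_j,q_j;2n).
$$
By Proposition~\ref{upper}, $B_1\ptn\cdots\ptn B_k\in\PG$. Its norm induces a $\PG$ seminorm on $A_1\ptn\cdots\ptn A_k$. This seminorm dominates $p_1\otimes\cdots\otimes p_k$ because the maps $B_j\to(A_j)_{p_j}$ are contractive.

The implication (1)$\Rightarrow$(3) is obvious. It remains to derive (2) from (1) and, in the Fr\'echet case, from (3). Each of these two conditions passes to the closed subalgebra $D:=A_j\ptn A_{j'}$. Evaluation at characters gives a continuous homomorphism $\varphi\colon D\to V(K,L)$. By Proposition~\ref{unif}(A) or Lemma~\ref{Baire}, respectively, it satisfies \eqref{eq:unif} with some $\rho$. Choose $q\ge|\cdot|_K$ and $q'\ge|\cdot|_L$ with $\rho\le q\otimes q'$.

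Fix $n$ and put $N:=\min\{N(K,q;n),N(L,q';n)\}$. Take $N$ points of $K$ that are $1/n$-separated by $a_1,\ldots,a_n\in\{q\le1\}$, and $N$ points of $L$ that are $1/n$-separated by $b_1,\ldots,b_n\in\{q'\le1\}$. For $\varphi(a_s\otimes b_t)$, the alternating sum in \eqref{eq:box} is the product of a difference of values of $a_s$ and a difference of values of $b_t$. So these $n^2$ elements satisfy \eqref{eq:box} with $\delta=n^{-2}$. By Lemma~\ref{matrix} with $\ell=2n^2$, there is $x\in D$ such that $\rho(x)\le4n^6$ and
$$
\sqrt{N/3}\le\|e^{i\varphi(x)}\|\le C(1+4n^6)^\alpha.
$$
This proves (2).
\end{proof}

\section{Algebras of polynomial entropy}\label{s:PE}

In this section we single out the algebras that behave well in all tensor products.

\begin{df}
A $\PGL$ algebra $A$ has \emph{polynomial entropy} if for every non-empty equicontinuous $K\subset\Omega(A)$ there is a continuous seminorm $q$ such that $n\mapsto N(K,q;n)$ is polynomially bounded.
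\end{df}

\begin{thm}\label{PE}
\emph{(A)} For a $\PGL$ algebra $A$ the following conditions are equivalent.

\emph{(1)} $A$ has polynomial entropy.

\emph{(2)} $A\ptn B\in\PGL$ for every $B\in\PGL$.

\emph{(3)} $A\ptn A\in\PGL$.

\emph{(4)} $A\ptn C[0,1]\in\PGL$.

\emph{(B)} The algebras of polynomial entropy form the largest subclass of $\PGL$ that is stable under $\ptn$.
\end{thm}
\begin{proof}
(A) Theorem~\ref{main} gives (1)$\Rightarrow$(2), and (2) implies (3) and (4). For (3)$\Rightarrow$(1), apply Theorem~\ref{main} with $L=K$ and take the seminorm $\max\{q,q'\}$.

For (4)$\Rightarrow$(1), apply it with $L=[0,1]$. We have $q'\le c\|\cdot\|_\infty$ for some $c$. Any $2^n$ points of $[0,1]$ are $1/c$-separated by $n$ continuous functions with values in $[0,1/c]$. So $N(L,q';n)\ge2^n$ for $n\ge c$. Since the minimum is polynomially bounded, it equals $N(K,q;n)$ for all large $n$.

(B) The class is stable by (2) and associativity of $\ptn$. It contains every stable subclass by (3).
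\end{proof}

\begin{thm}\label{nuclear}
Every nuclear $\PGL$ algebra has polynomial entropy. Consequently, a finite projective tensor product of $\PGL$ algebras, all but at most one of which are nuclear, is in $\PGL$.
\end{thm}
\begin{proof}
If $A$ is nuclear, then $A\ptn C[0,1]$ coincides with the complete injective tensor product, that is, with $C([0,1],A)$; see \cite[Chapters~44 and~50]{Tr67}. Its topology is determined by the homomorphisms to $C([0,1],A_\rho)$, where $\rho$ runs over the $\PG$ seminorms. These Banach algebras are in $\PG$ because $E_{A_\rho}$ is polynomially bounded by Proposition~\ref{unif}(A). Now use Theorem~\ref{PE}.
\end{proof}

\begin{rem}
Finite-dimensional algebras, $\QDTS$ algebras and, in particular, finitely $C^\infty$-generated algebras are nuclear. So Theorem~\ref{nuclear} covers both cases from \cite{Ar} mentioned in the introduction.

By the universal property of $\ptn$, condition (1) of Theorem~\ref{main} holds exactly when the projective tensor product coincides with the $C^\infty$-tensor product of \cite[Definition~3.13]{Ar}. Thus Theorem~\ref{main} determines the full range of validity of the isomorphism in \cite[Proposition~4.9]{Ar}, from which the central theorem of that paper is deduced.
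\end{rem}

\subsection*{Examples}
The following algebras show that nuclearity is far from necessary.

\begin{exm}
Let $A$ be the unitization of $\ell_p$, $1\le p<\infty$, with pointwise multiplication. It is in $\PG$ \cite[Example~2.3]{ArNew}. Its characters are the coordinate functionals $\chi_j$ and their limit $\chi_\infty$. If $\|a\|\le1$, then $|\chi_j(a)-\chi_\infty(a)|\ge1/(2n)$ for at most $(2n)^p$ indices $j$. Hence $N_A(n)\le1+n(2n)^p$, and $A$ has polynomial entropy. Note that the characters are at mutual distance at least $1$ in the dual norm, so the bound on the number of separating elements in Definition~\ref{defN} cannot be omitted.
\end{exm}

\begin{exm}\label{Lip}
For a metric space $X$, let $\Lip X$ be the algebra of bounded Lipschitz functions, normed by the sum of the supremum norm and the Lipschitz constant. It is in $\PG$, since $\|e^{isf}\|$ grows at most linearly.

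Suppose that $X$ is compact, so that $\Omega(\Lip X)=X$. Let $P_X(n)$ be the largest number of points of $X$ with mutual distances at least $1/n$. Any function on such a set with values in $\{0,1/(2n)\}$ extends to an element of $\Lip X$ of norm at most $1$. Therefore
$$
\min\{2^n,P_X(n)\}\le N_{\Lip X}(2n)\le P_X(2n).
$$
So, for compact $X$ and $Y$, we have $\Lip X\ptn\Lip Y\in\PG$ if and only if $\min\{P_X,P_Y\}$ is polynomially bounded. In particular, $\Lip X$ has polynomial entropy if and only if $X$ has finite upper box dimension.
\end{exm}

\begin{exm}\label{alternate}
Put $n_1:=2$ and $n_{k+1}:=2^{n_k}$. Take disjoint sets $I_k\subset\N$ with $|I_k|=n_{k+1}$, and let $Z_k:=\{e_j/n_k:j\in I_k\}$, where $(e_j)$ is the standard basis of $c_0$. Consider the compact spaces
$$
X:=\{0\}\cup\bigcup_{k\text{ even}}Z_k,\qquad Y:=\{0\}\cup\bigcup_{k\text{ odd}}Z_k.
$$
The space containing $Z_k$ has $P(n_k)\ge2^{n_k}$. So neither $\Lip X$ nor $\Lip Y$ has polynomial entropy. For $n_k\le n<n_{k+1}$ the other space has $P(n)\le1+n_k+n_{k-2}+\cdots\le1+2n$. Hence $\Lip X\ptn\Lip Y\in\PG$.
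\end{exm}

\section{Hopf algebras}\label{s:Hopf}

A \emph{Hopf $\ptn$-algebra} is a Hopf algebra in the category of complete locally convex spaces with the tensor product $\ptn$. We write $\Delta$, $\varepsilon$ and $S$ for the comultiplication, counit and antipode. Characters form a group under $\chi*\psi:=(\chi\otimes\psi)\Delta$, with $\chi^{-1}=\chi S$.

\subsection*{Enveloping functor}
The envelope $\env H$ is the Hausdorff completion of $H$ with respect to all $\PG$ seminorms. Every continuous homomorphism from $H$ to a $\PGL$ algebra factors uniquely through the canonical map $\iota\colon H\to\env H$; see \cite[\S\,1]{ArNew}. An algebra without topology is given the strongest locally convex one. We say that $\env H$ \emph{inherits the Hopf structure} if it can be made a Hopf $\ptn$-algebra so that $\iota$ intertwines the comultiplications, counits and antipodes.

\begin{thm}\label{Hopf}
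\emph{(A)} A Hopf $\ptn$-algebra that belongs to $\PGL$ has polynomial entropy.

\emph{(B)} Let $H$ be a Hopf $\ptn$-algebra or a Hopf algebra without topology. Then $\env H$ inherits the Hopf structure if and only if it has polynomial entropy.
\end{thm}

In view of Theorem~\ref{PE}, this shows that the sufficient condition in \cite[Proposition~6.2]{Ar} is also necessary.

\begin{proof}
(A) Denote the algebra by $H$ and let $K\subset\Omega(H)$ be equicontinuous. Composing $\Delta$ with evaluation at characters, we get a continuous homomorphism $\varphi\colon H\to V(K,K)$ such that $\varphi(h)(\chi,\psi)=(\chi*\psi)(h)$. Choose a $\PG$ seminorm $\rho$ with $\|\varphi(h)\|+|Sh|_K\le C\rho(h)$. Then \eqref{eq:unif} holds. For $\chi,\psi\in K$, the characters $\chi*\psi$ and $\chi^{-1}$ extend to $H_\rho$ and so are dominated by $\rho$. Put $q(h):=(\rho\otimes\rho)(\Delta h)$. The identity $\chi=\chi^{-1}*(\chi*\chi)$ shows that $q\ge|\cdot|_K$.

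Let $\{\chi_1,\ldots,\chi_N\}\subset K$ be $1/n$-separated by $a_1,\ldots,a_n\in\{q\le1\}$, and put $\omega_{jk}:=\chi_j*\chi_k$. Since $\chi_j^{-1}*\omega_{jk}=\chi_k$ and $\omega_{jk}*\chi_k^{-1}=\chi_j$, the set $\{\Delta a_l\}$ $1/n$-separates each of the pairs
$$
\{\chi_j^{-1}\otimes\omega_{jk},\ \chi_j^{-1}\otimes\omega_{jk'}\}\quad(k\ne k'),\qquad
\{\omega_{jk}\otimes\chi_k^{-1},\ \omega_{j'k}\otimes\chi_k^{-1}\}\quad(j\ne j').
$$
There are at most $N^3<2^{6n^2}$ such pairs. Put $\gamma:=1/(8n^2)$. Lemma~\ref{sample} yields a set $T\subset\{\rho\le1\}$ with at most $192n^4$ elements that $\gamma$-separates $\omega_{jk}$ from $\omega_{jk'}$ for $k\ne k'$ and from $\omega_{j'k}$ for $j\ne j'$. Let $T_4$ be the set of products of four elements of $T\cup\{1\}$. It lies in $\{\rho\le1\}$ and has at most $Cn^{16}$ elements.

Given $j\ne j'$ and $k\ne k'$, choose $b\in T$ that $\gamma$-separates $\omega_{jk}$ from $\omega_{jk'}$ and $b'\in T$ that $\gamma$-separates $\omega_{jk}$ from $\omega_{j'k}$. Put
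$$
h:=(b-\omega_{jk'}(b))^2\,(b'-\omega_{j'k}(b'))^2.
$$
Then $\omega_{jk}(h)\ge\gamma^4$, $\omega_{j'k'}(h)\ge0$ and $\omega_{jk'}(h)=\omega_{j'k}(h)=0$. Also, $h$ is a linear combination of elements of $T_4$ in which the moduli of the coefficients sum to at most $16$. So $\varphi(T_4)$ satisfies \eqref{eq:box} with $\psi_k=\chi_k$ and $\delta=\gamma^4/16$. Lemma~\ref{matrix} with $\ell=2n^2$ provides $x\in H$ with $\rho(x)\le Cn^{26}$ and $\|e^{i\varphi(x)}\|\ge\sqrt{N/3}$. By \eqref{eq:unif}, $N(K,q;n)$ is polynomially bounded.

(B) Necessity follows from (A). For sufficiency we argue as in \cite[Proposition~6.7]{Pir} and \cite[Proposition~6.2]{Ar}. By Theorem~\ref{PE}, $\env H\ptn\env H\in\PGL$, so $(\iota\otimes\iota)\Delta$ factors through $\env H$. The same is true of $\varepsilon$, and of $\iota S$ viewed as a homomorphism to the opposite algebra. The Hopf axioms hold on the dense subalgebra $\iota(H)$ and hence everywhere.
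\end{proof}

\subsection*{Hopf algebras without topology}
The next theorem replaces finite generation in \cite[Theorem~6.3(A)]{Ar} by the exact condition.

\begin{thm}\label{Hopfalg}
Let $H$ be a real Hopf algebra and $\fm:=\Ker\varepsilon$. Then $\env H$ inherits the Hopf structure if and only if $\dim\fm/\fm^2<\infty$ and some countable subset of $H$ separates the characters of $H$.
\end{thm}

For the proof we recall some facts on commutative Hopf algebras. Such an algebra is the directed union of its finitely generated Hopf subalgebras and is faithfully flat over each Hopf subalgebra. In characteristic zero the finitely generated ones define smooth algebraic groups. See \cite[\S\S\,3.3, 11.4, 14.1]{Wa79}.

Let $R$ be the quotient of $H$ by the ideal generated by commutators, which is a Hopf ideal contained in $\fm^2$. Let $(R_\lambda)$ be the family of finitely generated Hopf subalgebras of $R$, and $\fm_\lambda$ their augmentation ideals. Each $G_\lambda:=\Omega(R_\lambda)$ is a Lie group with Lie algebra $(\fm_\lambda/\fm_\lambda^2)^*$, and any finite set of generators of $R_\lambda$ embeds it in a Euclidean space as a closed submanifold. The group $G:=\Omega(H)$ is the projective limit of the $G_\lambda$. Denote by $\pi_\lambda\colon G\to G_\lambda$ the projections and by $K_\lambda$ their kernels. The linking maps come from quotient maps of algebraic groups, so their differentials are surjective. Since $\fm/\fm^2=\varinjlim\fm_\lambda/\fm_\lambda^2$, we get
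$$
D:=\dim\fm/\fm^2=\sup_\lambda\dim G_\lambda\in\{0,1,\ldots,\infty\}.
$$
If $D<\infty$, we fix $\lambda_0$ with $\dim G_{\lambda_0}=D$ and consider only $\lambda\ge\lambda_0$. Then the linking maps are local diffeomorphisms with finite kernels. Hence $K_{\lambda_0}$ is a profinite group in which the open subgroups $K_\lambda$ form a base at the identity.

Finally, $\Omega(\env H)=G$. A subset $K$ of $G$ is equicontinuous on $\env H$ exactly when it is pointwise bounded on $H$, because then $|\cdot|_K$ is a $\PG$ seminorm. Equivalently, $K$ is relatively compact in $G$.

\begin{proof}[Proof of Theorem~\ref{Hopfalg}]
By Theorem~\ref{Hopf}, we have to determine when $\env H$ has polynomial entropy.

(1) Suppose that $D=\infty$. Take $f_1,f_2,\ldots\in\fm$ linearly independent modulo $\fm^2$. Completing them to a basis, we find linear functionals $\xi_k$ vanishing on $\R1+\fm^2$ such that $\xi_k(f_l)=\delta_{kl}$ and each $h\in H$ is annihilated by all but finitely many $\xi_k$. For $t\in[-1,1]^{\N}$ the functional $\sum_kt_k\xi_k$ is a point derivation at $\varepsilon$. Every element of $H$ lies in a finite-dimensional subcoalgebra. So the convolution exponential of this functional converges pointwise to a character $\chi_t$, and each $\chi_t(h)$ is a smooth function of finitely many $t_k$. Thus $K:=\{\chi_t\}$ is pointwise bounded.

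Fix $d\in\N$ and set $t_k=0$ for $k>d$. The differential at $0$ of the map $t\mapsto(\chi_t(f_1),\ldots,\chi_t(f_d))$ is the identity, so its range contains a $d$-dimensional cube. Given a continuous seminorm $q$, rescale $f_1,\ldots,f_d$ into its unit ball. We get $N(K,q;n)\ge cn^d$ for $n\ge d$, with some $c>0$. As $d$ is arbitrary, $\env H$ does not have polynomial entropy.

(2) Suppose that $D<\infty$ but no countable set separates the characters. Then $K:=K_{\lambda_0}$ is not metrizable. Indeed, otherwise countably many $K_\lambda$ would have trivial intersection, and the generators of the corresponding $R_\lambda$ would separate the points of $G$.

Every infinite profinite group is homeomorphic to a Cantor cube $\{0,1\}^I$ \cite[Theorem~9.15]{HR}, and for $K$ the set $I$ is uncountable. Each coordinate function is locally constant and so factors through a finite set $\pi_\lambda(K)$. It is therefore the restriction of an element of $H$. For any seminorm $q$ there is $c$ such that infinitely many of these elements lie in $\{q\le c\}$. Then $N(K,q;n)\ge2^n$ for $n\ge c$, and again $\env H$ does not have polynomial entropy.

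(3) Suppose that both conditions hold. Then there is a chain $\lambda_0\le\lambda_1\le\cdots$ with $\bigcap_jK_{\lambda_j}=\{\varepsilon\}$. Let $Q\subset G$ be compact. Choose increasing finite generating sets $T_j$ of $R_{\lambda_j}$ whose elements are bounded by $1/2$ on $Q$, and put
$$
d_j(\chi,\psi):=\max_{a\in T_j}|\chi(a)-\psi(a)|\le1\qquad(\chi,\psi\in Q).
$$
Since $\pi_{\lambda_j}(Q)$ is a compact subset of a $D$-dimensional manifold, $Q$ contains at most $C_jn^D$ points with mutual $d_j$-distances at least $1/n$. We may assume that $1\le C_j\nearrow\infty$. Consider the metric $d:=\max_jd_j/C_j$ on $Q$.

If $d(\chi,\psi)\ge1/n$, then $d_j(\chi,\psi)\ge C_j/n$ for some $j$, and this forces $C_j\le n$. Hence $d_{j(n)}(\chi,\psi)\ge1/n$, where $j(n)$ is the largest index with $C_{j(n)}\le n$. So $Q$ contains at most $n^{D+1}$ points with mutual $d$-distances at least $1/n$.

We claim that every $h\in H$ is $d$-Lipschitz on $Q$. The image of $h$ in $R$ lies in some $R_\lambda$. By compactness, the open subgroup $K_\lambda$ of $K_{\lambda_0}$ contains some $K_{\lambda_j}$. Let $R_\mu$ be generated by $R_\lambda$ and $R_{\lambda_j}$, so that $K_\mu=K_{\lambda_j}$. Then the local diffeomorphism $G_\mu\to G_{\lambda_j}$ is injective on the compact set $\pi_\mu(Q)$, and hence bi-Lipschitz on it. As $h$ is a polynomial function on $G_\mu$, it is $d_j$-Lipschitz on $Q$. This proves the claim.

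The resulting homomorphism $H\to\Lip(Q,d)$ factors through $\env H$ because $\Lip(Q,d)\in\PG$. For the induced seminorm $q$ we have $N(Q,q;n)\le n^{D+1}$. Thus $\env H$ has polynomial entropy.
\end{proof}

\subsection*{Examples}
For Hopf algebras of countable dimension the second condition of Theorem~\ref{Hopfalg} is automatic. In general the two conditions are independent, as group algebras show.

\begin{co}
\emph{(A)} For a real Lie algebra $\fg$, the envelope of $U(\fg)$ inherits the Hopf structure if and only if $\dim\fg/[\fg,\fg]<\infty$.

\emph{(B)} For a group $\Gamma$ with abelianization $\Gamma_{\mathrm{ab}}$, the envelope of $\R\Gamma$ inherits the Hopf structure if and only if $\Gamma_{\mathrm{ab}}$ has finite torsion-free rank and $\Gamma_{\mathrm{ab}}/2\Gamma_{\mathrm{ab}}$ is at most countable.
\end{co}
\begin{proof}
(A) Here $\fm/\fm^2\cong\fg/[\fg,\fg]$, and the characters are the linear functionals on this space.

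(B) Here $\fm/\fm^2\cong\Gamma_{\mathrm{ab}}\otimes_{\mathbb Z}\R$ and $G\cong\mathrm{Hom}(\Gamma,\R)\times\mathrm{Hom}(\Gamma,\{\pm1\})$. If the rank is finite, the points of the first factor are separated by finitely many elements of $\Gamma$. Those of the second factor are separated by a countable set exactly when $\Gamma_{\mathrm{ab}}/2\Gamma_{\mathrm{ab}}$ is at most countable.
\end{proof}

\begin{exm}
Let $H=\R[x_1,x_2,\ldots]$ with all $x_k$ primitive. Having countable dimension, $H$ is a Hopf $\ptn$-algebra in the strongest locally convex topology; see the proof of \cite[Theorem~6.3]{Ar}. By Part~(A) of the corollary, $\env H$ does not inherit the Hopf structure. So, in contrast to the Arens--Michael envelope, the envelope with respect to $\PG$ does not preserve Hopf $\ptn$-algebras.
\end{exm}

\end{document}
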